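\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title[Non-radial solutions of the Lane-Emden system]{The Lane-Emden system on Cartan-Hadamard manifolds: energy rigidity and its failure beyond radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cartan-Hadamard manifolds; Lane-Emden system; Finite-energy solutions; Symmetry breaking.}

\begin{document}

\begin{abstract}
Muratori and Soave proved that $\R^n$ is the only Cartan-Hadamard model manifold on which the critical or supercritical Lane-Emden system can have a radial finite-energy solution. We study this statement without its symmetry assumptions. We first show that it becomes false in every dimension $n\ge3$ and for all exponents: a single Cartan-Hadamard manifold of bounded curvature carries infinitely many finite-energy solutions whenever $pq>1$. On model manifolds, we extend rigidity to solutions that are merely nonincreasing along rays, and to all bounded solutions when $\frac1{p+1}+\frac1{q+1}\le\frac{n-2}{2n}$. Finally, we construct non-flat models with non-radial finite-energy solutions for every critical pair of exponents, and slightly beyond.
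\end{abstract}

\maketitle

\section{Introduction}

This paper deals with classical solutions of the Lane-Emden system
\begin{equation}\label{LE}
\begin{cases}
-\Delta u=v^q\\
-\Delta v=u^p\\
u,v>0
\end{cases}
\end{equation}
on a Cartan-Hadamard manifold $\Mb^n$, that is, a smooth, complete, simply connected manifold whose sectional curvatures are nonpositive. Throughout, $n\ge3$ and $p,q>0$. The exponents are \emph{critical or supercritical} if
\begin{equation}\label{cs}
\alpha:=\frac1{p+1}+\frac1{q+1}\le\frac{n-2}{n}\,,
\end{equation}
and \emph{critical} if equality holds. Note that \eqref{cs} implies $pq>1$. We say that a solution has \emph{finite energy} if $u\in L^{p+1}(\Mb^n)$ or $v\in L^{q+1}(\Mb^n)$. Our question is whether, under \eqref{cs}, the existence of such a solution forces $\Mb^n$ to be flat.

\subsection{Motivation and previous results}

In $\R^n$, a radial finite-energy solution exists for each critical pair \cite{Li}, and a recent preprint \cite{GHPY} shows that it is the only solution up to translations and dilations. Muratori and Soave \cite[Theorem 1.3]{MS2} proved the following rigidity theorem. Suppose that \eqref{cs} holds, that $\Mb^n$ is a Cartan-Hadamard \emph{model}, and that \eqref{LE} has a \emph{radial} solution for which one of the integrals
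\begin{equation}\label{energies}
\int_{\Mb^n}u^{p+1}\,,\qquad\int_{\Mb^n}v^{q+1}\,,\qquad\int_{\Mb^n}\nabla u\cdot\nabla v
\end{equation}
is finite. Then $\Mb^n$ is isometric to $\R^n$ and the exponents are critical. For radial solutions of the equation $-\Delta u=u^p$, the analogous theorem holds on every Cartan-Hadamard manifold \cite[Theorem 1.3]{MS1}; see also \cite{BFG}.

Without symmetry, rigidity is known for extremals of the Sobolev inequality, provided the Cartan-Hadamard isoperimetric conjecture holds \cite[Theorem 1.1]{MS1}. Proofs of that conjecture have recently been announced \cite{CGW,OAI,ADNR}, but this approach does not reach solutions other than extremals. In \cite[Introduction]{DMS}, De Luca, Muratori and Soave list as an open problem whether solutions of the critical and supercritical equation must be radial. We shall see that they need not be, even if the energy is finite and the manifold is a model.

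\subsection{Setting and main results}

Our first theorem shows that the rigidity statement, once stripped of all symmetry, fails in its entire range.

\begin{theorem}[Failure of rigidity for all exponents]\label{thmA}
For each $n\ge3$ there are non-flat Cartan-Hadamard manifolds $\Mb^n_\eps$, $\eps\in[0,1)$, with sectional curvatures in $[-1,-\eps^2]$, such that the following holds for all $p,q>0$ with $pq>1$.
\begin{itemize}
\item[(i)] On $\Mb^n_0$, system \eqref{LE} has a sequence of solutions $(u_j,v_j)$ with $\|u_j\|_\infty+\|v_j\|_\infty\to0$. They are not radial about any point, and for each of them the three integrals \eqref{energies} converge absolutely and coincide.
\item[(ii)] For every sufficiently small $\eps>0$, there is a bounded solution on $\Mb^n_\eps$ with the same two properties.
\end{itemize}
\end{theorem}

The manifold $\Mb_0^n$ does not depend on $(p,q)$. By (ii), pinched negative curvature does not restore rigidity.

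We turn to Cartan-Hadamard models. Their metric is $dr^2+\psi(r)^2g_{\Sb^{n-1}}$, where $r$ is the distance from the pole and $\psi$ is convex, with $\psi(0)=0$ and $\psi'(0)=1$. We set
\[
\beta:=\lim_{r\to+\infty}\psi'(r)\in[1,+\infty]\,.
\]

\begin{theorem}[Energy rigidity without radial symmetry]\label{thmB}
Let $\Mb^n$ be a Cartan-Hadamard model, let \eqref{cs} hold, and let $(u,v)$ be a finite-energy solution of \eqref{LE}. Assume one of the following:
\begin{itemize}
\item[(a)] $\partial_ru\le0$ and $\partial_rv\le0$;
\item[(b)] $u,v$ are bounded and $\alpha\le\frac{n-2}{2n}\big(1+\frac1\beta\big)$.
\end{itemize}
Then $\Mb^n$ is isometric to $\R^n$ and the exponents are critical. In particular, if $\alpha\le\frac{n-2}{2n}$, no Cartan-Hadamard model carries a bounded finite-energy solution.
\end{theorem}

Radial solutions always satisfy (a), so Theorem \ref{thmB} extends \cite[Theorem 1.3]{MS2} as regards the first two integrals in \eqref{energies}. It also covers $\nabla u\cdot\nabla v\in L^1$ if one component, say $u$, vanishes at infinity: testing the second equation with $(u-\eps)_+$ then gives $u\in L^{p+1}$.

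Some assumption such as (a) or (b) is necessary.

\begin{theorem}[Failure of rigidity on models]\label{thmC}
Let $n\ge3$ and let $(p,q)$ be any critical pair, labelled so that $p\le q$. There is $\eps>0$ such that, for each $\tilde q\in[q,q+\eps]$, some non-flat Cartan-Hadamard model carries a bounded non-radial solution of \eqref{LE} with exponents $(p,\tilde q)$, for which the three energy integrals converge absolutely.
\end{theorem}

\begin{remark}
If $p=q$, every finite-energy solution has $u=v$, since $|u-v|$ is subharmonic and belongs to $L^{p+1}$ (see Section \ref{prel}). Thus $-\Delta u=u^p$ has positive solutions with $\nabla u\in L^2$ on $\Mb_0^n$ for every $p>1$, and on suitable non-flat models for $p=\frac{n+2}{n-2}$. It has no bounded positive finite-energy solution on any Cartan-Hadamard model if $p\ge\frac{3n+2}{n-2}$.
\end{remark}

\begin{remark}
Two points remain open on models. We do not locate the exact transition between Theorems \ref{thmB} and \ref{thmC} in the strip $\frac{n-2}{2n}<\alpha<\frac{n-2}n$, and we do not know whether boundedness can be dropped from (b).
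\end{remark}

Let us indicate the origin of the methods. Lowering the effective dimension of a supercritical problem by means of a warped product is a known device, see \cite{CGM,PV}. On a Cartan-Hadamard manifold, however, every compact group of isometries has a fixed point, near which the problem stays supercritical. In Theorem \ref{thmA} we overcome this by inserting wide flat regions far from the fixed points, and by imposing a constraint that turns out to be inactive, in the spirit of the penalization of \cite{dPF}. Theorem \ref{thmB} combines a Rellich-Pohozaev identity \cite{Mi} with a reflection argument inspired by \cite{GNN}.

The proof of Theorem \ref{thmC} starts from a bifurcation on a cone. For the scalar Neumann problem in nonconvex Euclidean cones, symmetry breaking and bifurcation from the bubble were obtained in \cite{CPP,PPP}. We also mention that, for $p=q=\frac{n+2}{n-2}$ and $\beta<+\infty$, a conformal change transforms our problem into $-\Delta w+W(|x|)w=w^p$ in $\R^n$. For $n\ge5$, Chen, Wei and Yan \cite{CWY} found non-radial solutions of this equation when $|x|^2W$ has a positive local extremum, which offers another route to that special case. The system has no such conformal covariance in general.

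\subsection{Organization of the paper}
Section \ref{prel} collects decay estimates and integral identities. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{secA}, \ref{secB} and \ref{secC}, respectively. Auxiliary notation is local to each section. Riemannian measures are omitted from integrals, and $|E|$ and $P(E)$ denote volume and perimeter.

\section{Preliminary properties of finite-energy solutions}\label{prel}

On a Cartan-Hadamard manifold of any dimension $n\ge2$, bounded sets satisfy
\begin{equation}\label{HS}
P(E)\ge c_n|E|^{1-\frac1n}
\end{equation}
for some $c_n>0$, see \cite{HS}. Hence the Sobolev inequalities hold, and Moser iteration gives the mean value inequality: if $s>1$, $w\ge0$ and $\Delta w\ge-K\varrho^{-2}w$ in $B_\varrho(y)$, then
\begin{equation}\label{MV}
w(y)^s\le C(n,K,s)\,\varrho^{-n}\int_{B_\varrho(y)}w^s\,.
\end{equation}
In particular, nonnegative subharmonic functions in $L^s(\Mb^n)$ vanish. We denote by $G$ the minimal Green operator. By the Riesz decomposition, a smooth positive superharmonic function $w$ is the sum of $G(-\Delta w)$ and a nonnegative harmonic function.

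\subsection{Integral representation and decay}

\begin{lemma}\label{riesz}
Let $pq>1$ and let $(u,v)$ be a finite-energy solution on a Cartan-Hadamard manifold. Then $u=G(v^q)$, $v=G(u^p)$, and $\cE:=\int u^{p+1}=\int v^{q+1}<+\infty$.
\end{lemma}

\begin{proof}
By symmetry we may assume $u\in L^{p+1}$, so that the harmonic part of $u$ vanishes. Suppose that the harmonic part $h$ of $v$ is positive. Testing $-\Delta u\ge h^q$ with $\varphi^2/u$ gives $\int h^qu^{-1}\varphi^2\le\int|\nabla\varphi|^2$ for compactly supported $\varphi$. Take $\varphi=h^{s/2}\eta^{p+2}$, where $s=q(p+1)>1$ and $\eta$ is a cut-off with $\eta=1$ on $B_R$ and $|\nabla\eta|\le1/R$. The Caccioppoli inequality for $h$ and H\"older's inequality yield
\[
J:=\int h^{q+s}u^{-1}\eta^{2p+4}\le\frac C{R^2}\int h^s\eta^{2p+2}\le\frac C{R^2}\,J^{\frac{p+1}{p+2}}\Big(\int u^{p+1}\Big)^{\frac1{p+2}} .
\]
So $J\to0$ as $R\to+\infty$, which is absurd. The two energies coincide because $G$ is symmetric.
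\end{proof}

In the rest of this section $\Mb^n$ is a Cartan-Hadamard model. We write $S_R=\{r=R\}$, $\Omega_R=\{r>R\}$ and $\Gamma(r)=\int_r^\infty\psi^{1-n}\,ds$. The function $\Gamma$ is harmonic away from the pole, and convexity gives
\begin{equation}\label{conv}
\psi'\ge1\,,\qquad r\le\psi\le r\psi'\,,\qquad\Gamma\le\frac{\psi^{2-n}}{(n-2)\psi'}\,,\qquad\frac{|\Gamma'|}\Gamma\ge\frac{n-2}r\,.
\end{equation}

\begin{lemma}\label{decay}
Let \eqref{cs} hold with $p\le q$, and let $(u,v)$ be a bounded finite-energy solution. Then there are $\delta\in(0,1)$ and $C>0$ such that, for $r\ge1$,
\[
u\le C\,\Gamma\,,\qquad v\le C\,\psi^{n-2-\delta}\,\Gamma\,,\qquad u^{p+1}+v^q\le C\,\psi^{-n-\delta}\,.
\]
\end{lemma}

\begin{proof}
We begin with a comparison due to Souplet \cite{So}. Let $\vartheta=\frac{p+1}{q+1}\le1$ and $c^{q+1}\vartheta=1$. The function $w=v-cu^\vartheta$ satisfies $\Delta w\ge c\vartheta u^{\vartheta-1}v^q-u^p$, which is nonnegative where $w\ge0$. Thus $w_+\in L^{q+1}$ is subharmonic, hence zero. Consequently
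\[
-\Delta u=v^q\le Cu^{1+\gamma}\,,\qquad\gamma:=\frac{pq-1}{q+1}=(p+1)(1-\alpha)\ge\frac{2(p+1)}n>\frac2{n-2}\,.
\]
Since $u$ is bounded, $u\in L^{\gamma n/2}$.

We claim that $r^2u^\gamma\to0$ at infinity, and argue by point selection as in \cite{PQS}. Suppose that $r(x)^2u(x)^\gamma\ge4\eta^2$ along a divergent sequence of points $x$, for some $\eta\in(0,1)$. Let $y$ maximize $d^2u^\gamma$ on $B_{r(x)/2}(x)$, where $d$ is the distance to the boundary of this ball, and put $\varrho=\frac\eta2u(y)^{-\gamma/2}\le d(y)/2$. Then $u^\gamma\le4u(y)^\gamma\le\varrho^{-2}$ on $B_\varrho(y)$. By \eqref{MV}, $\int_{B_\varrho(y)}u^{\gamma n/2}\ge c\eta^n$. These balls leave every compact set, a contradiction.

Let $k\in(0,1)$. By \eqref{conv} and $2/\gamma<n-2$, both $z=\Gamma^k$ and $z=r^{-2/\gamma}$ satisfy $-\Delta z\ge cr^{-2}z$ with $c>0$. By the claim, they are positive supersolutions of $-\Delta-v^q/u$ in some $\Omega_R$, and $u=o(r^{-2/\gamma})$. Choose $C$ with $u\le C\Gamma^k$ on $S_R$. The maximum principle, applied to $u/(C\Gamma^k+\eta r^{-2/\gamma})$ on large annuli, gives $u\le C\Gamma^k$ in $\Omega_R$ as $\eta\to0$.

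Since $(n-2)(1+\gamma)>n$, taking $k$ close to $1$ we find $v^q\le C(1+\psi)^{-n-\delta}$. This majorant is radial and integrable, so $u=G(v^q)\le C\Gamma$. As $p(n-2)>2$, after decreasing $\delta$ we have $u^p\le C\psi^{-2-\delta}$ and $u^{p+1}\le C\psi^{-n-\delta}$. Using $\psi'\ge1$ in the inner integral, we obtain
\[
v=G(u^p)\le C\int_r^\infty\psi^{1-n}(s)\int_0^s\psi^{n-3-\delta}\,dt\,ds\le C\int_r^\infty\psi^{-1-\delta}\,ds\,.
\]
Take $\psi$ as integration variable in the last integral. Since $1/\psi'$ is nonincreasing, the range $[2^i\psi(r),2^{i+1}\psi(r)]$ contributes at most $2^{-i\delta}$ times as much as $[\psi(r),2\psi(r)]$. The latter range contributes at most $C\psi(r)^{n-2-\delta}\Gamma(r)$.
\end{proof}

For large $j$, let $A_j=\{2^{-j-1}\le\Gamma\le2^{-j}\}$ and $\eta_j=\min\{1,(2^{j+1}\Gamma-1)_+\}$. These cut-offs increase to $1$, and $\int|\nabla\eta_j|^2=C2^j$.

\begin{lemma}\label{grad}
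Under the assumptions of Lemma \ref{decay}, let $y\le u$ and $z\le v$ be positive, locally Lipschitz, superharmonic functions on $\Mb^n$. Then
\[
\int\psi'\,|\nabla y||\nabla z|<+\infty\qquad\text{and}\qquad\lim_{j\to\infty}\int\big(y|\nabla z|+z|\nabla y|\big)|\nabla\eta_j|=0\,.
\]
\end{lemma}

\begin{proof}
Testing $-\Delta y\ge0$ with $\eta_{j+1}^2/y$ gives $\int_{A_j}|\nabla\log y|^2\le C2^j$, and likewise for $z$. So the second integral is at most $C2^j\sup_{A_j}uv\le C\sup_{A_j}v$, which tends to zero. Moreover, $\psi'\psi^{n-2-\delta}$ is increasing and $\int_{r(A_{j+1})}\psi^{1-n}\,dr=2^{-j-2}$, whence
\[
\int_{A_j}\psi'|\nabla y||\nabla z|\le C2^{-j}\sup_{A_j}\psi'\psi^{n-2-\delta}\le C\int_{r(A_{j+1})}\psi'\psi^{-1-\delta}\,dr\,.
\]
The right-hand side is summable in $j$.
\end{proof}

\subsection{A Pohozaev identity}

For later use we allow a smooth radial coefficient $k$, constant near the pole and near infinity, and consider
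\begin{equation}\label{LEk}
-\Delta u=kv^q\,,\qquad-\Delta v=u^p\,.
\end{equation}
We set
\[
D(R):=\int_{\Omega_R}\nabla u\cdot\nabla v\,,\qquad Q(R):=-n\int_{S_R}\Big(\frac{u\,\partial_rv}{p+1}+\frac{v\,\partial_ru}{q+1}\Big) .
\]

\begin{proposition}\label{poho}
Let $(u,v)$ be a positive solution of \eqref{LEk} such that $\psi'(|\nabla u||\nabla v|+u^{p+1}+v^{q+1})$ is integrable and $\int(u|\nabla v|+v|\nabla u|)|\nabla\eta_j|\to0$. Then the function
\begin{equation}\label{T1}
T(R):=(n-2)D(R)-n\int_{\Omega_R}\Big(\frac{u^{p+1}}{p+1}+\frac{kv^{q+1}}{q+1}\Big)
\end{equation}
satisfies
\begin{equation}\label{T2}
T=(n-2-n\alpha)D+Q
\end{equation}
and
\begin{equation}\label{P}
T(0)+\int_0^\infty\psi''\,T\,dr=\frac1{q+1}\int_{\Mb^n}\psi\,\partial_rk\;v^{q+1}\,.
\end{equation}
\end{proposition}

\begin{proof}
Integrating by parts with the cut-offs $\eta_j$, we get
\begin{equation}\label{parts}
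\int_{\Omega_R}u^{p+1}=D(R)+\int_{S_R}u\,\partial_rv\,,\qquad\int_{\Omega_R}kv^{q+1}=D(R)+\int_{S_R}v\,\partial_ru\,,
\end{equation}
and \eqref{T2} follows. The field $X=\psi\,\partial_r$ satisfies $\nabla X=\psi'\,\mathrm{Id}$. With $F=\frac{u^{p+1}}{p+1}+\frac{kv^{q+1}}{q+1}$, this gives
\[
\operatorname{div}\big[(\nabla u\cdot\nabla v-F)X-(Xu)\nabla v-(Xv)\nabla u\big]=\psi'\big[(n-2)\nabla u\cdot\nabla v-nF\big]-\frac{(Xk)\,v^{q+1}}{q+1}\,.
\]
By \eqref{conv}, the flux through $S_R$ is bounded by $3R\int_{S_R}\psi'(|\nabla u||\nabla v|+|F|)$, which tends to zero along some sequence $R\to+\infty$. Hence the right-hand side has zero integral. Writing $\psi'(r)=1+\int_0^r\psi''$ and using Fubini's theorem, we obtain \eqref{P}.
\end{proof}

\section{Finite-energy solutions for all exponents: proof of Theorem \ref{thmA}}\label{secA}

\subsection{The manifolds and their Green operator}

Let $L_0=2$ and, for $j\ge1$,
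\[
L_j=L_{j-1}^3\,,\qquad R_j=e^{L_j}\,,\qquad m_j=L_j^2R_j^{n-2}\,.
\]
Fix a smooth function $\kappa:[0,+\infty)\to[0,1]$ that equals $1$ outside the intervals $[R_j,R_j+4L_j]$ and vanishes on the intervals $[R_j+L_j,R_j+3L_j]$. For $\eps\in[0,1)$ let $\phi(\rho)=\eps^{-1}\sinh(\eps\rho)$, understood as $\rho$ if $\eps=0$, and let $h$ solve
\[
h''=\big(\eps^2+(1-\eps^2)\kappa\big)h\,,\qquad h(0)=1\,,\quad h'(0)=0\,.
\]
We define $\Mb^n_\eps$ as $\R^{n-1}\times\R\ni(x,t)$ with the metric
\[
d\rho^2+\phi(\rho)^2g_{\Sb^{n-2}}+h(\rho)^2dt^2\,,\qquad\rho=|x|\,.
\]
The metric is smooth, as $h=\cosh\rho$ near $0$, and complete, as $h\ge1$. Its curvature operator is diagonal in the natural orthonormal frames, and the curvatures of the coordinate planes are $-\eps^2$, $-h''/h$ and $-h'\phi'/(h\phi)$. By Riccati comparison $\eps\tanh(\eps\rho)\le h'/h\le\tanh\rho$, while $\phi'/\phi=\eps\coth(\eps\rho)\in[1/\rho,\coth\rho]$. So all sectional curvatures lie in $[-1,-\eps^2]$. In particular $\Mb_\eps^n$ has bounded geometry, and interior gradient estimates hold uniformly on unit balls.

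We call a set or a function \emph{invariant} if it is preserved by $O(n-1)$ acting on $x$. The constants $c,C$ below do not depend on $j$ or $\eps$.

\begin{lemma}\label{iso}
For every $j\ge1$ and every smooth bounded invariant set $E$,
\[
P(E)\ge c\,\min\Big\{\frac{|E|}{L_{j-1}}\,,\ \big(R_j^{n-2}|E|\big)^{\frac12}\Big\} .
\]
\end{lemma}

\begin{proof}
Let $y=h'/h\in[0,1]$. Since the axis $\{\rho=0\}$ has codimension at least two, the divergence theorem gives
\begin{equation}\label{div}
P(E)\ge\int_E\Delta\rho=\int_E\Big((n-2)\frac{\phi'}\phi+y\Big) .
\end{equation}
Where $\kappa=1$ we have $y'=1-y^2$, so $y$ is nondecreasing there and exceeds $1/2$ after unit length. Everywhere $(1/y)'\le1$, so $1/y\le2+4L_i$ on $[R_i,R_i+4L_i]$. It follows that $\Delta\rho\ge c/L_{j-1}$ for $\rho\le R_j$, and therefore $|E\cap\{\rho\le R_j\}|\le CL_{j-1}P(E)$.

Next, $N=(\R^2,d\rho^2+h(|\rho|)^2dt^2)$ is a Cartan-Hadamard surface. By \eqref{HS}, the $L^2(N)$ norm of a compactly supported function is bounded by a constant times its total variation. We apply this to $\chi_E\,\zeta(\rho)\,\phi^{(n-2)/2}$, where $\zeta$ increases linearly from $0$ to $1$ on $[R_j/2,R_j]$ and is constant on either side. On its support $\phi^{(n-2)/2}\le CR_j^{-(n-2)/2}\phi^{n-2}$ and $|\zeta'|\le C\phi'/\phi$. Using \eqref{div} again,
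\[
|E\cap\{\rho\ge R_j\}|^{\frac12}\le CR_j^{-\frac{n-2}2}\Big(P(E)+\int_E\frac{\phi'}\phi\Big)\le CR_j^{-\frac{n-2}2}P(E)\,.
\]
One of the two parts of $E$ has at least half of its volume, and the lemma follows.
\end{proof}

For a given $j$, let $\mu$ be the volume measure divided by $m_j$, let $\|\cdot\|_s$ be the norm of $L^s(\mu)$, and put $K=L_j^{-2}G$. The next estimate says that, up to a small error, $K$ has the smoothing effect of a two-dimensional Green operator.

\begin{lemma}\label{green}
Let $1<b<s<\infty$. Every invariant $g\in L^b\cap L^\infty$ with $g\ge0$ satisfies
\[
\|Kg\|_\infty+\|Kg\|_s\le C(n,b,s)\big(\|g\|_b+L_{j-1}^{-1}\|g\|_\infty\big) .
\]
\end{lemma}

\begin{proof}
Smooth bounded invariant sets satisfy $P(E)\ge cI(|E|)$, where
\[
I(m)=\begin{cases}
m^{1-1/n}&\text{if }m\le2\,,\\
m/L_{j-1}&\text{if }2<m\le L_{j-1}^2R_j^{n-2}\,,\\
(R_j^{n-2}m)^{1/2}&\text{if }L_{j-1}^2R_j^{n-2}<m\le m_j\,,\\
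m/\log m&\text{if }m>m_j\,.
\end{cases}
\]
The first three cases come from \eqref{HS} and Lemma \ref{iso}. For the last, choose $i$ with $R_i^{n-2}\le m<R_{i+1}^{n-2}$, apply Lemma \ref{iso} with index $i+1$, and note that $L_i\le\log m$.

We now use Talenti's method \cite{Ta}. By approximation we may assume that $g$ is smooth. Let $w$ solve $-\Delta w=g$ with zero boundary values in a geodesic ball centered at the origin. Its level sets are invariant. Let $m(\tau)=|\{w>\tau\}|$, and let a star denote decreasing rearrangement with respect to volume. For a.e.~$\tau\in(0,\max w)$, the coarea formula and the Cauchy-Schwarz inequality give
\[
c^2I(m(\tau))^2\le-m'(\tau)\int_{\{w=\tau\}}|\nabla w|\le-m'(\tau)\int_0^{m(\tau)}g^*\,.
\]
Integrating, and letting the radius of the ball tend to infinity, we find
\begin{equation}\label{tal}
(Gg)^*(\bar m)\le C\int_{\bar m}^\infty\frac1{I(m)^2}\Big(\int_0^mg^*\Big)dm\,.
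\end{equation}

On the first two ranges we use $\int_0^mg^*\le m\|g\|_\infty$. Since $\log m_j\le nL_j$, they contribute at most $CL_{j-1}^2L_j\|g\|_\infty=CL_j^2L_{j-1}^{-1}\|g\|_\infty$. On the last two we put $m=m_j\sigma$ and use $\int_0^mg^*\le m_j\sigma^{1-1/b}\|g\|_b$. They contribute at most
\[
CL_j^2\,\|g\|_b\Big(\int_0^1\sigma^{-\frac1b}\,d\sigma+\int_1^\infty(1+\log\sigma)^2\sigma^{-1-\frac1b}\,d\sigma\Big) .
\]
This proves the $L^\infty$ bound. For $\sigma\ge1$, \eqref{tal} also gives $(Kg)^*(m_j\sigma)\le C\|g\|_b\,\sigma^{-1/b}(1+\log\sigma)^2$, and the $L^s$ bound follows.
\end{proof}

\subsection{A constrained dual problem}

Let $a=1+\frac1p$ and $b=1+\frac1q$. The condition $pq>1$ is equivalent to each of $b<p+1$, $a<q+1$ and $\frac1a+\frac1b>1$. Assume that
\begin{equation}\label{par}
1\le A\le L_{j-1}\,,\qquad0\le\eps\le1/R_j\,.
\end{equation}
We call a pair $(f,g)$ of invariant functions \emph{admissible} if $0\le f,g\le A$, $\|f\|_a\le1$ and $\|g\|_b\le1$, and we set
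\[
\Lambda:=\sup\Big\{\int f\,Kg\,d\mu:\ (f,g)\text{ admissible}\Big\} .
\]
By Lemma \ref{green}, there is $C_0=C_0(n,p,q)$ such that $\Lambda\le C_0$ and
\begin{equation}\label{C0}
\|Kf\|_\infty\le C_0\,,\qquad\|Kg\|_\infty\le C_0\qquad\text{for all admissible pairs.}
\end{equation}
The key point is that $C_0$ does not depend on $A$.

\begin{lemma}\label{max}
Under \eqref{par}, we have $\Lambda\ge c_0=c_0(n,p,q)>0$, and $\Lambda$ is attained by a pair that is even in $t$.
\end{lemma}

\begin{proof}
Let $d$ be the distance in $N$ from $(R_j+2L_j,0)$, and regard $w=(1-d/L_j)_+$ as an invariant function. On its support $N$ has curvature $-\eps^2$, with $\eps L_j\le1$, and $\phi$ is comparable to $R_j$. Thus $\mu(\{w>0\})\le C$ and $\int w^2\,d\mu\ge c$. By the Cauchy-Schwarz inequality for the Dirichlet form,
\[
\int w\,Kw\,d\mu\ge\frac{\big(\int w^2\,d\mu\big)^2}{L_j^2\int|\nabla w|^2\,d\mu}\ge c\,.
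\]
A fixed small multiple of $(w,w)$ is admissible, so $\Lambda\ge c_0$.

The reflections $t\mapsto2\lambda-t$ are isometries. By the maximum principle on a symmetric exhaustion, the Green kernel between two points on the same side of $\{t=\lambda\}$ does not increase when one of them is reflected. Hence, for fixed $x,x'$, the kernel $G((x,t),(x',t'))$ is a nonincreasing function of $|t-t'|$. By the one-dimensional Riesz rearrangement inequality \cite[Chapter 3]{LL}, there is a maximizing sequence $(f_k,g_k)$ of functions that are even in $t$ and nonincreasing in $|t|$. The functions $w_k=Kg_k$ share this property, which is stable under convolution. We may assume that $(f_k,g_k)$ converges weakly in $L^a\times L^b$ to an admissible pair $(f,g)$.

Fix $s\in(b,p+1)$. The sequence $w_k$ is bounded in $L^s\cap L^\infty$, and it is uniformly Lipschitz by interior estimates. If $w_k(x_0,t_0)\ge\eta>0$, then $w_k\ge\eta$ on the set $\{|x|=|x_0|,\ |t|\le|t_0|\}$. This set is connected and has diameter at least $|x_0|+|t_0|$, and $w_k\ge\eta/2$ on a neighborhood of it whose width does not depend on $k$. The $L^s$ bound therefore bounds $|x_0|+|t_0|$ independently of $k$. In other words, $w_k\to0$ at infinity uniformly in $k$.

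By the Ascoli-Arzel\`a theorem, a subsequence of $w_k$ converges uniformly, and hence in $L^{p+1}$ by interpolation. The limit differs from $Kg$ by a harmonic function in $L^{p+1}$, so it equals $Kg$. As $p+1$ is conjugate to $a$, we conclude that $\int f\,Kg\,d\mu=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose $A=A(n,p,q)\ge1$ such that $A^{1/p}$ and $A^{1/q}$ are at least $2C_0/c_0$. Then \eqref{par} holds for all large $j$ and all $\eps\le1/R_j$. Let $(f,g)$ be the maximizer given by Lemma \ref{max}.

For $\lambda>0$ put $f_\lambda=\min\{A,(Kg/\lambda)^p\}$. Since $0<Kg\in L^{p+1}$ and the volume is infinite, we can choose $\lambda$ with $\|f_\lambda\|_a=1$. At each point, $f_\lambda$ is the unique maximizer of $\tau\mapsto\tau Kg-\lambda\tau^a/a$ on $[0,A]$. Integrating, we see that $\int fKg\,d\mu<\int f_\lambda Kg\,d\mu$ unless $f=f_\lambda$. Hence $f=f_\lambda$. Since $\mu(\{f=A\})\le A^{-a}$, \eqref{C0} yields
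\[
c_0\le\Lambda\le\lambda\int_{\{f<A\}}f^a\,d\mu+C_0A^{1-a}\le\lambda+\frac{c_0}2\,.
\]
Thus $(Kg/\lambda)^p\le(2C_0/c_0)^p\le A$, and the pointwise constraint is inactive. It follows that $\lambda=\Lambda$ and $f=(Kg/\Lambda)^p$. In the same way, $g=(Kf/\Lambda)^q$. Therefore
\[
u_j=(\Lambda L_j^2)^{-\frac{q+1}{pq-1}}\,\frac{Kg}\Lambda\,,\qquad v_j=(\Lambda L_j^2)^{-\frac{p+1}{pq-1}}\,\frac{Kf}\Lambda
\]
solve \eqref{LE}, and they are smooth by elliptic regularity. For $\eps=0$ this works for every large $j$, and the suprema tend to zero. For (ii) we fix one such $j$ and take $0<\eps\le1/R_j$.

The first two integrals in \eqref{energies} are finite by construction. Pick conjugate exponents $s>b$ and $s'>a$. By Lemma \ref{green}, $u_j,\Delta u_j\in L^s$ and $v_j,\Delta v_j\in L^{s'}$. Interior estimates give $\nabla u_j\in L^s$ and $\nabla v_j\in L^{s'}$. So the third integral converges absolutely, and it equals the other two by integration by parts.

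Finally, suppose that $(u_j,v_j)$ is radial about a point $o$. Then $\partial_ru_j<0$ for $r>0$, so $o$ is the only maximum point of $u_j$, and by symmetry it is the origin. The first equation forces $\Delta r$ to be radial, so the Ricci tensor at the origin is a multiple of the metric. This is false, since its eigenvalues are $-(n-1)$ and $-1-(n-2)\eps^2$.
\end{proof}

\section{Rigidity on model manifolds: proof of Theorem \ref{thmB}}\label{secB}

For non-radial solutions the function $Q$ in \eqref{T2} has no sign. We control it through the following lemma, in which $\partial_r^+$ and $\partial_r^-$ are the radial derivatives on $S_R$ taken from outside and from inside.

\begin{lemma}\label{refl}
Let $w$ be a positive continuous function on a Cartan-Hadamard model, harmonic off $S_R$, smooth up to $S_R$ from both sides, and vanishing at infinity. If $\partial_r^+w\le\partial_r^-w$ on $S_R$, then $\partial_r^+w+\partial_r^-w\le0$ on $S_R$.
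\end{lemma}

\begin{proof}
In the variable $t=\int_R^rds/\psi\in(-\infty,t_\infty)$ we have
\[
\mathcal L:=\psi^2\Delta=\partial_t^2+(n-2)\psi'(r)\,\partial_t+\Delta_{\Sb^{n-1}}\,.
\]
It suffices to show that $w(t,\theta)\le w(-t,\theta)$ for $0<t<t_\infty$. Fix a smooth, bounded, positive, strictly decreasing function $k(t)$, and let $\zeta(t)$ be a continuous function with
\[
\partial_t\zeta=-\psi^{2-n}\Big(\chi_{\{t>0\}}+\int_{-\infty}^t\psi^{n-2}k\,dt'\Big) .
\]
For $\eta>0$, the function $z=w+\eta\zeta$ satisfies $\mathcal Lz=-\eta k$ for $t\ne0$, and $\partial_t^+z<\partial_t^-z$ at $t=0$. Consider
\[
W(t_1,t_2,\theta)=z(t_2,\theta)-z(t_1,\theta)\,,\qquad|t_1|\le t_2<t_\infty\,.
\]
Suppose that $\sup W>0$. Since $\zeta$ is decreasing, $W\le w(t_2,\theta)$, so the supremum is attained. At a maximum point $t_1<t_2$ and $t_2>0$. Also $t_1\ne0$, since $z(\cdot,\theta)$ cannot have a local minimum at its concave corner.

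The variation $(t_1-\tau,t_2+\tau)$ is allowed for both signs of $\tau$, and we may also increase $t_2$ alone. Hence
\[
z_t(t_1)+z_t(t_2)=0\,,\qquad z_t(t_2)\le0\le z_t(t_1)\,,\qquad z_{tt}(t_2)-z_{tt}(t_1)\le0\,,\qquad\Delta_{\Sb^{n-1}}W\le0\,.
\]
As $\psi'>0$, these relations give $\mathcal Lz(t_2,\theta)-\mathcal Lz(t_1,\theta)\le0$. But this difference equals $\eta(k(t_1)-k(t_2))>0$. Thus $W\le0$, and we let $\eta\to0$.
\end{proof}

\begin{proposition}\label{half}
Let \eqref{cs} hold, and let $(u,v)$ be a bounded finite-energy solution on a Cartan-Hadamard model. Then, for every $R>0$,
\[
2D(R)>M(R):=\max\Big\{\int_{\Omega_R}u^{p+1}\,,\ \int_{\Omega_R}v^{q+1}\Big\} .
\]
\end{proposition}

\begin{proof}
Let $\hat u$ and $\hat v$ be the harmonic extensions of $u|_{S_R}$ and $v|_{S_R}$ to both sides of $S_R$. In $\Omega_R$ we take the minimal positive extensions. By the maximum principle, $0<\hat u<u$ and $0<\hat v<v$ off $S_R$. Consequently $\partial_r^+\hat v\le\partial_rv\le\partial_r^-\hat v$ on $S_R$, and likewise for $u$. In particular $\hat u,\hat v$ are superharmonic on $\Mb^n$, and they vanish at infinity by Lemma \ref{decay}. Lemma \ref{refl} gives $\partial_rv\le-\partial_r^+\hat v$, that is,
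\[
2\,\partial_rv\le\partial_r^+(v-\hat v)\qquad\text{on }S_R\,.
\]
By Lemma \ref{grad}, we may integrate by parts in $\Omega_R$ with no contribution from infinity. Doing so in both ways, we get
\[
0=\int_{\Omega_R}\nabla\hat u\cdot\nabla(v-\hat v)=\int_{\Omega_R}\hat u\,u^p-\int_{S_R}u\,\partial_r^+(v-\hat v)\,.
\]
Hence $2\int_{S_R}u\,\partial_rv<\int_{\Omega_R}u^{p+1}$, and \eqref{parts} yields $2D(R)>\int_{\Omega_R}u^{p+1}$. Exchanging $u$ and $v$ gives the other inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In both cases $u$ and $v$ are bounded. By Lemmas \ref{decay} and \ref{grad}, Proposition \ref{poho} applies with $k=1$ and gives
\begin{equation}\label{P1}
(n-2-n\alpha)\,\cE+\int_0^\infty\psi''\,T\,dr=0\,.
\end{equation}
If $\psi''\equiv0$, then $\Mb^n$ is Euclidean and \eqref{P1} shows that the exponents are critical. Suppose that $\psi''\not\equiv0$.

In case (a), $Q(R)>0$ for all $R>0$, because $\partial_ru$ and $\partial_rv$ are nonpositive and have negative integrals over $S_R$. Also $D>0$ by Proposition \ref{half}. So $T>0$ by \eqref{T2}, contradicting \eqref{P1}.

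In case (b), \eqref{T1} and Proposition \ref{half} give $T(R)>\big(\frac{n-2}2-n\alpha\big)M(R)$. If $n\alpha\le\frac{n-2}2$, this again contradicts \eqref{P1}. Otherwise (b) forces $\beta<+\infty$. Since $M\le\cE$, we deduce from \eqref{P1} that
\[
0>n-2-n\alpha-(\beta-1)\Big(n\alpha-\frac{n-2}2\Big)=\frac{n-2}2\,(\beta+1)-n\alpha\beta\,,
\]
which contradicts (b).
\end{proof}

\section{Symmetry breaking on model manifolds: proof of Theorem \ref{thmC}}\label{secC}

By \eqref{P}, a solution on a non-flat model requires $Q$ to be nonpositive somewhere. We first find a solution on a singular cone for which $Q$ changes sign. Then we smooth the vertex and distribute some extra curvature between the two sign regions, so that the Pohozaev identity is balanced.

\subsection{The linear theory}

On $\R^n\setminus\{0\}$, with polar coordinates $(\rho,\theta)$, we consider the metrics $a(\rho)^{-2}d\rho^2+\nu^{-1}\rho^2g_{\Sb^{n-1}}$, where $\nu$ is close to $\nu_*:=\frac{n-1}{2n}$. For these metrics $\psi=\rho/\sqrt\nu$, $\psi'=a/\sqrt\nu$, and the Laplacian is
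\[
\Delta_{a,\nu}=a\rho^{1-n}\partial_\rho\big(a\rho^{n-1}\partial_\rho\big)+\nu\rho^{-2}\Delta_{\Sb^{n-1}}\,.
\]
Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,+\infty)$. We use either $a\equiv1$, which gives a cone, or
\begin{equation}\label{a}
a(\rho)=1-(1-\sqrt\nu)\,\zeta(\rho/\eps)+\sqrt\eps\,\big[(1-\sigma)\xi_-(\rho)+\sigma\xi_+(\rho)\big]\,,\qquad\sigma\in[0,1]\,.
\end{equation}
Here $\eps>0$ is small, and $\xi_\pm$ are smooth nondecreasing functions, to be chosen later, equal to $0$ near the origin and to $1$ near infinity. With the choice \eqref{a}, $\psi'$ is bounded, nondecreasing, nonconstant, and equal to $1$ near the origin. So the metric extends to a smooth non-flat Cartan-Hadamard model.

Let $p\le q$ be critical, and let $(U,V)$ be the radial finite-energy solution in $\R^n$ (see \cite{Li} and \cite[Remark 1.1]{MS2}). Then $U',V'<0$ for $\rho>0$. By Lemma \ref{decay} and superharmonicity, there is $\delta\in(0,\frac12)$ such that
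\[
U\asymp(1+\rho)^{2-n}\,,\qquad cU\le V\le C(1+\rho)^{-2\delta}\,,\qquad V^q\le C(1+\rho)^{-n-2\delta}\,.
\]

All functions in this section are invariant under $O(n-1)\times O(1)$. They have expansions $f=\sum f_\ell(\rho)Y_\ell(\theta)$ in orthonormal zonal harmonics of even degree $\ell$. We take $Y:=Y_2$ to be a positive multiple of $\theta_n^2-\frac1n$. The mean of $(\theta_n^2-\frac1n)^3$ over the sphere is $\frac{8(n-1)(n-2)}{n^3(n+2)(n+4)}$, so $\int_{\Sb^{n-1}}Y^3>0$.

For a positive weight $\omega(\rho)$, let $X^k(\omega)$ be the space of invariant functions with finite norm
\[
\sup_{R>0}\ \omega(R)^{-1}\|f(R\,\cdot)\|_{C^{k,1/2}(\{1\le\rho\le2\})}\,.
\]
Put $U_1=U$, $U_2=V$, and
\[
m_1=n+\delta\,,\qquad m_2=\min\{p(n-2),n+\delta\}>2\,,\qquad\omega_i=\min\{\rho^{-3/2},\rho^{-m_i}\}\,,\qquad Z_i=X^0(\omega_i)\,.
\]
Then $V^q\in Z_1$, $U^p\in Z_2$, and the Newtonian potential of $\omega_i$ is comparable to $U_i$.

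For $f\in Z_i$, let $G_{a,\nu}f$ be the bounded solution of $-\Delta_{a,\nu}z=f$ in $\R^n\setminus\{0\}$ that vanishes at infinity. It is unique by the maximum principle, since there is a positive radial harmonic function that blows up at $0$. For radial $f\ge0$ it equals
\[
\int_\rho^\infty\frac1{a(s)s^{n-1}}\int_0^s\frac{f(t)\,t^{n-1}}{a(t)}\,dt\,ds\,,
\]
which is comparable to the Newtonian potential of $f$. These radial barriers, together with Schauder estimates on dyadic annuli, show that $G_{a,\nu}:Z_i\to X^2(U_i)$ is well defined and bounded, uniformly in $\eps$ and $\sigma$. We write $G_\nu=G_{1,\nu}$.

Separating variables, $(G_\nu f)_\ell=H_{\gamma_\ell}f_\ell$, where $\gamma_\ell\ge0$ solves $\gamma_\ell(\gamma_\ell+n-2)=\nu\,\ell(\ell+n-2)$ and
\begin{equation}\label{H}
H_\gamma f(\rho)=\frac1{2\gamma+n-2}\int_0^\infty\frac{\min\{\rho,s\}^\gamma}{\max\{\rho,s\}^{\gamma+n-2}}\,f(s)\,s^{n-1}\,ds\,.
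\end{equation}
Note that $\gamma_2=1$ when $\nu=\nu_*$. The kernel in \eqref{H} is positive, symmetric and strictly decreasing in $\gamma$, and $H_\gamma\rho^{k-2}$ is a multiple of $\rho^k$ if $2-n-\gamma<k<\gamma$. Let $\Pi_\ell$ be the projection on degrees at least $\ell$. Minkowski's inequality in $L^2(\Sb^{n-1})$, followed by interior estimates, shows that
\begin{equation}\label{modes}
\Pi_\ell G_\nu:\ X^0(\rho^{k-2})\to X^2(\rho^k)\quad\text{is bounded if }2-n-\gamma_\ell<k<\gamma_\ell\,.
\end{equation}

\begin{lemma}\label{lin}
For $\nu$ near $\nu_*$, the operator $G_\nu:Z_i\to X^2(U_i)$ depends analytically on $\nu$, and $\partial_\nu G_\nu=G_\nu\,\rho^{-2}\Delta_{\Sb^{n-1}}G_\nu$. If $a$ is given by \eqref{a}, then $\|G_{a,\nu}-G_\nu\|\le C\sqrt\eps$, uniformly in $\sigma$.
\end{lemma}

\begin{proof}
By \eqref{modes} with $\ell=2$ and $k=\frac12$, $k=2-m_i$, the operator $B=\rho^{-2}\Delta_{\Sb^{n-1}}G_\nu$ is bounded on $Z_i$. The first assertion follows from $G_{\nu'}=G_\nu(1-(\nu'-\nu)B)^{-1}$.

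Let $\|f\|_{Z_i}\le1$ and $z=G_\nu f$. By \eqref{modes} and the explicit formula for the radial part, $\partial_\rho z$ is bounded in $X^0(\rho^{-1/2})$. We have
\[
G_{a,\nu}f-z=G_{a,\nu}\big[(1-a^2)(f+\nu Bf)+aa'\,\partial_\rho z\big]\,.
\]
The bracket is the sum of a term of size $O(\sqrt\eps)$ in $Z_i$ and a term $f_\eps$ that is bounded in $Z_i$ and supported in $\{\rho\le2\eps\}$. The radial barriers give $|G_{a,\nu}f_\eps|\le C\sqrt\eps\,(1+\rho)^{2-n}\le C\sqrt\eps\,U_i$. Also $\rho^2f_\eps=O(\sqrt\eps)$ in $X^0(U_i)$. Schauder estimates conclude the proof.
\end{proof}

\subsection{Bifurcation on the cone}

Dilations generate the solution
\[
(\varphi_*,\chi_*)=\Big(\rho U'+\frac n{p+1}U\,,\ \rho V'+\frac n{q+1}V\Big)
\]
of the linearized system. To remove this degeneracy we add an unknown $\tau\in\R$ and a normalization. Fix $\rho_0>0$ with $\varphi_*(\rho_0)\ne0$. Near $(U,V,0)$ in $\mathcal X=X^0(U)\times X^0(V)\times\R$, define
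\[
\cF_\nu(u,v,\tau)=\Big(u-G_\nu\big((1+\tau\zeta)v^q\big)\,,\ v-G_\nu(u^p)\,,\ \int_{\Sb^{n-1}}(u-U)(\rho_0,\theta)\,d\theta\Big)\in\mathcal X\,.
\]
This map is smooth in all variables, even if $p<1$, because $u/U$ and $v/V$ are close to $1$ in the Banach algebra $X^0(1)$. Moreover $\cF_\nu(U,V,0)=0$ for every $\nu$.

\begin{lemma}\label{ker}
The operator $\mathcal A=D\cF_{\nu_*}(U,V,0)$ is Fredholm of index zero. Its kernel is spanned by $e=(U'Y,V'Y,0)$, and its range is the kernel of the functional
\[
e^*(f,g,c)=\int_{\R^n}\big(pU^{p-1}U'f+qV^{q-1}V'g\big)Y\,dx\,.
\]
\end{lemma}

\begin{proof}
Since $V^q=o(\omega_1)$ both at $0$ and at infinity, the map $\chi\mapsto G_{\nu_*}(qV^{q-1}\chi)$ is compact from $X^0(V)$ to $X^0(U)$. Indeed, the image of a bounded sequence is bounded in $X^2(U)$ and, by the Ascoli-Arzel\`a theorem and the barriers, has a subsequence converging in the weighted supremum norm. Thus $\mathcal A$ is a compact perturbation of a triangular isomorphism.

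Let $\mathcal A(\varphi,\chi,\tau)=0$. Pair the radial parts of the two linearized equations with $\chi_*$ and $\varphi_*$, respectively, and add. By the symmetry of $H_0$,
\[
0=\tau\int_{\R^n}\zeta V^q\chi_*\,dx=-\frac\tau{q+1}\int_{\R^n}\rho\,\zeta'\,V^{q+1}\,dx\,,
\]
so $\tau=0$. The radial part of $(\varphi,\chi)$ is then a regular solution of the linearized ODE system, determined by its value at $0$. If such a solution has $\varphi(0)=0<\chi(0)$, then $\varphi$ is negative and $\chi$ is increasing for all $\rho>0$, so it does not decay. Hence the radial part is a multiple of $(\varphi_*,\chi_*)$, and it vanishes by the normalization.

For $\ell\ge2$ we have $\gamma_\ell\ge1$, so
\[
|\varphi_\ell|\le H_1\big(qV^{q-1}|\chi_\ell|\big)\,,\qquad|\chi_\ell|\le H_1\big(pU^{p-1}|\varphi_\ell|\big)\,.
\]
Differentiating the equations for $(U,V)$ gives $U'=H_1(qV^{q-1}V')$ and $V'=H_1(pU^{p-1}U')$. By the symmetry of $H_1$,
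\[
\int_{\R^n}pU^{p-1}|U'||\varphi_\ell|\,dx\le\int_{\R^n}qV^{q-1}|V'||\chi_\ell|\,dx\le\int_{\R^n}pU^{p-1}|U'||\varphi_\ell|\,dx\,.
\]
These integrals are finite because $(U,V)$ has finite energy, so all the above inequalities are equalities. For a nonzero mode this forces $\gamma_\ell=1$, that is $\ell=2$, and $\varphi_2$ cannot vanish at any $\rho>0$. Subtracting a suitable multiple of $(U',V')$, we see that the kernel is spanned by $e$. Finally, the symmetry of $H_1$ gives $e^*\circ\mathcal A=0$, which identifies the range.
\end{proof}

\begin{proposition}\label{cone}
There are $\nu<\nu_*$ and a non-radial zero $(\bar u,\bar v,\bar\tau)$ of $\cF_\nu$ at which $D\cF_\nu$ is invertible, and such that the function $\bar Q$ associated with $(\bar u,\bar v)$ takes both signs.
\end{proposition}

\begin{proof}
We perform the Lyapunov-Schmidt reduction at a simple eigenvalue, as in \cite{CR}. The zeros of $\cF_\nu$ near $(U,V,0)$ have the form $(U,V,0)+se+O(s^2+|s||\nu-\nu_*|)$, and they correspond to the solutions of a scalar equation $s\,\Phi(s,\nu)=0$. The function $\Phi$ is smooth and vanishes at $(0,\nu_*)$. At that point, by Lemma \ref{lin} and $\Delta_{\Sb^{n-1}}Y=-2nY$,
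\[
\partial_\nu\Phi=e^*\big(\partial_\nu D\cF_\nu[e]\big)=4n\int_0^\infty U'V'\rho^{n-3}\,d\rho>0\,,\qquad\partial_s\Phi=\tfrac12\,e^*\big(D^2\cF_\nu[e,e]\big)=-\frac J2\int_{\Sb^{n-1}}Y^3\,,
\]
where
\[
J=\int_0^\infty\big[(pU^{p-1})'\,y^2+(qV^{q-1})'\,z^2\big]\,d\rho\,,\qquad y=\rho^{\frac{n-1}2}U'\,,\quad z=\rho^{\frac{n-1}2}V'\,.
\]
With $b=\frac{n^2-1}4$, we have $z''-b\rho^{-2}z=-pU^{p-1}y$ and $y''-b\rho^{-2}y=-qV^{q-1}z$. We integrate by parts twice; the boundary terms vanish because $U,V$ are smooth at $0$ and $U_i\in X^2(U_i)$. The result is
\[
J=2\int_0^\infty\big[(y'z')'-b\rho^{-2}(yz)'\big]\,d\rho=-4b\int_0^\infty yz\,\rho^{-3}\,d\rho<0\,.
\]
Thus $\partial_s\Phi>0$ as well, and $\{\Phi=0\}$ is locally a curve $\nu=\nu(s)$ with $\nu'(0)<0$. Fix a small $s>0$, and let $(\bar u,\bar v,\bar\tau)$ be the corresponding zero. There $\partial_s(s\Phi)=s\,\partial_s\Phi\ne0$, so $D\cF_\nu$ is invertible. Also, $\gamma:=\gamma_2<1<\gamma_4$.

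For small $s$ we have $\bar Q>0$ at $\rho=1$, since this holds for $(U,V)$. It remains to examine $\bar Q$ near the vertex. The source $f=(1+\bar\tau\zeta)\bar v^q$ is bounded, so $\bar u_0'=O(\rho)$. By \eqref{modes} with $k=1$, we have $\Pi_4\bar u=O(\rho)$ and $\partial_\rho\Pi_4\bar u=O(1)$. By \eqref{H},
\[
\bar u_2=c_u\rho^\gamma+O(\rho^2)\,,\qquad\bar u_2'=\gamma c_u\rho^{\gamma-1}+O(\rho)\,,\qquad c_u=\frac1{2\gamma+n-2}\int_0^\infty f_2\,\rho^{1-\gamma}\,d\rho\,.
\]
Since $f_2=s\,qV^{q-1}V'+O(s^2)V^q$, we have $c_u<0$ for small $s$. The same argument applies to $\bar v$, because $U^p\le C(1+\rho)^{-2}$, and it gives $c_v<0$. By orthogonality, both $\int_{\Sb^{n-1}}\bar u\,\partial_\rho\bar v\,d\theta$ and $\int_{\Sb^{n-1}}\bar v\,\partial_\rho\bar u\,d\theta$ are equal to
\[
\gamma\,c_uc_v\,\rho^{2\gamma-1}+O(\rho)\qquad\text{as }\rho\to0\,.
\]
As $\gamma<1$, they are positive for small $\rho$, and there $\bar Q<0$.
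\end{proof}

\subsection{From the cone to a smooth model}

\begin{proof}[Proof of Theorem \ref{thmC}]
Fix $\nu$ and $\bar w=(\bar u,\bar v,\bar\tau)$ as in Proposition \ref{cone}. In \eqref{a}, choose $\xi_\pm$ so that $\xi_\pm'$ is supported in $\{\pm\bar Q>0\}$. For $\sigma\in[0,1]$ and $\tilde q\in[q,q+\eps]$, let $\widetilde\cF$ be obtained from $\cF_\nu$ by replacing $G_\nu$ with $G_{a,\nu}$ and $q$ with $\tilde q$. All estimates below are uniform in $\sigma$ and $\tilde q$.

As $\eps\to0$, we have $V^{\tilde q}\to V^q$ in $Z_1$, because $V^q=O(\rho^{-n-2\delta})$. Together with Lemma \ref{lin}, this shows that $\widetilde\cF\to\cF_\nu$ in $C^1$ on a neighborhood of $\bar w$. By the contraction principle, for small $\eps$ the map $\widetilde\cF$ has exactly one zero $(u,v,\tau)$ in a fixed small closed ball centered at $\bar w$, and this zero tends to $\bar w$. The equations upgrade the convergence of $(u,v)$ to $X^2(U)\times X^2(V)$.

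For fixed $\eps$ and $\tilde q$, the number $\tau$ depends continuously on $\sigma$. Indeed, if $\sigma_k\to\sigma$, any subsequence of the corresponding zeros has a further subsequence converging in $C^2_{\rm loc}(\R^n\setminus\{0\})^2\times\R$. The limit is a zero for the parameter $\sigma$ in the same closed ball, and such a zero is unique.

Near the origin the metric is flat, and $u,v$ lie between positive constants. So the singularity is removable, and $(u,v)$ is a smooth positive solution of \eqref{LEk} on a Cartan-Hadamard model, with exponents $(p,\tilde q)$ and $k=1+\tau\zeta$. Since $\psi'$ is bounded, $|\nabla u|\le CU/\rho$ and $|\nabla v|\le CV/\rho$, the three energy integrals converge absolutely and Proposition \ref{poho} applies. Let $\tilde\alpha=\frac1{p+1}+\frac1{\tilde q+1}$. Combining \eqref{T2} and \eqref{P}, and regarding $Q$ as a function of $\rho$, we get
\[
\frac\tau{\tilde q+1}\int_{\Mb^n}\psi\,\partial_r\zeta\;v^{\tilde q+1}=(n-2-n\tilde\alpha)\int_{\Mb^n}\psi'\,\nabla u\cdot\nabla v+\frac1{\sqrt\nu}\int_0^\infty Q\,a'\,d\rho\,.
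\]
The first term on the right is $O(\eps)$. Since $|Q|\le C\rho^{n-2}$, the interval $[\eps,2\eps]$ contributes $O(\eps^{n-2})$ to the second. Hence the right-hand side equals
\[
\sqrt{\frac\eps\nu}\,\Big[(1-\sigma)\int_0^\infty\bar Q\,\xi_-'\,d\rho+\sigma\int_0^\infty\bar Q\,\xi_+'\,d\rho+o(1)\Big] .
\]
For small $\eps$, this is negative at $\sigma=0$ and positive at $\sigma=1$. The integral on the left is always negative, so $\tau$ changes sign. Thus $\tau=0$ for some $\sigma\in(0,1)$, and for this $\sigma$ the pair $(u,v)$ solves \eqref{LE} with exponents $(p,\tilde q)$.

Being close to $(\bar u,\bar v)$, this solution is not radial about the pole. Nor is it radial about another point, since that point would be the only maximum of $u$, and hence would be fixed by $O(n-1)\times O(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADNR} M.~Agnoletto, M.~F.~Da Silva, S.~Nardulli, R.~Resende, \emph{The generalized Cartan-Hadamard conjecture}, arXiv:2610.37817.

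\bibitem{BFG} E.~Berchio, A.~Ferrero, G.~Grillo, \emph{Stability and qualitative properties of radial solutions of the Lane-Emden-Fowler equation on Riemannian models}, J. Math. Pures Appl. 102 (2014).

\bibitem{CGW} S.~Chen, M.~Ghomi, P.~Wang, \emph{The isoperimetric inequality and CMC hypersurfaces in Cartan-Hadamard manifolds}, arXiv:2609.20517.

\bibitem{CWY} W.~Chen, J.~Wei, S.~Yan, \emph{Infinitely many solutions for the Schr\"odinger equations in $\R^N$ with critical growth}, J. Differential Equations 252 (2012).

\bibitem{CPP} G.~Ciraolo, F.~Pacella, C.~C.~Polvara, \emph{Symmetry breaking and instability for semilinear elliptic equations in spherical sectors and cones}, arXiv:2305.10176.

\bibitem{CGM} M.~Clapp, M.~Ghimenti, A.~M.~Micheletti, \emph{Solutions to a singularly perturbed supercritical elliptic equation on a Riemannian manifold concentrating at a submanifold}, arXiv:1401.5405.

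\bibitem{CR} M.~G.~Crandall, P.~H.~Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971).

\bibitem{DMS} A.~De Luca, M.~Muratori, N.~Soave, \emph{On the subcritical Lane-Emden equation on Riemannian models with polynomial volume growth}, arXiv:2512.17428.

\bibitem{dPF} M.~del Pino, P.~Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations 4 (1996).

\bibitem{GNN} B.~Gidas, W.-M.~Ni, L.~Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979).

\bibitem{GHPY} Y.~Guo, Y.~Hu, S.~Peng, T.~Yuan, \emph{Classification of positive solutions to the critical Lane-Emden system}, arXiv:2610.27875.

\bibitem{HS} D.~Hoffman, J.~Spruck, \emph{Sobolev and isoperimetric inequalities for Riemannian submanifolds}, Comm. Pure Appl. Math. 27 (1974).

\bibitem{LL} E.~H.~Lieb, M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

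\bibitem{Li} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana 1 (1985).

\bibitem{Mi} E.~Mitidieri, \emph{A Rellich type identity and applications}, Comm. Partial Differential Equations 18 (1993).

\bibitem{MS1} M.~Muratori, N.~Soave, \emph{Some rigidity results for Sobolev inequalities and related PDEs on Cartan-Hadamard manifolds}, arXiv:2103.08240.

\bibitem{MS2} M.~Muratori, N.~Soave, \emph{The Lane-Emden system on Cartan-Hadamard manifolds: asymptotics and rigidity of radial solutions}, arXiv:2303.15902.

\bibitem{OAI} OpenAI, \emph{Generalized Cartan-Hadamard isoperimetry and Euclidean equality rigidity}, preprint (2026), github.com/openai/math.

\bibitem{PPP} F.~Pacella, C.~C.~Polvara, L.~Provenzano, \emph{Bifurcation from bubbles in nonconvex cones}, arXiv:2512.05766.

\bibitem{PV} A.~Pistoia, G.~Vaira, \emph{Supercritical problems on manifolds}, arXiv:1309.2661.

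\bibitem{PQS} P.~Pol\'a\v cik, P.~Quittner, P.~Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007).

\bibitem{So} P.~Souplet, \emph{The proof of the Lane-Emden conjecture in four space dimensions}, Adv. Math. 221 (2009).

\bibitem{Ta} G.~Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976).

\end{thebibliography}

\end{document}
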